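\documentclass[10pt]{article}

\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\qproj}{\mathscr{Q}}
\newcommand{\sproj}{\mathscr{S}}
\newcommand{\tet}[1]{\tau^{(#1)}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{Elementary bounds for the normal surface solution space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Many algorithms in 3-manifold topology list the admissible vertices
    of a polytope built from a triangulation with $n$ tetrahedra.
    Burton proved that there are $O(3.303^n)$ such vertices in
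    quadrilateral coordinates, $O(14.556^n)$ in standard coordinates,
    and $O(4.852^n)$ in standard coordinates for one-vertex
    triangulations.

    We give short, self-contained proofs of all three bounds, which also
    lower the three bases to $3$, $12.346$ and $4.116$.  The arguments
    consist of linear algebra and direct counting.  They need neither
    McMullen's upper bound theorem nor a theory of maximal admissible
    faces.
\end{abstract}

\section{Introduction} \label{s-intro}

Normal surface theory, as developed for algorithms by Haken
\cite{haken61} and by Jaco and Oertel \cite{jaco84}, replaces the search
for a surface in a triangulated 3-manifold with a search through the
\emph{admissible vertices} of a polytope, the \emph{projective solution
space}.  An algorithm that lists these vertices must spend time on each,
and so one would like to know how many there can be.

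For a closed triangulation with $n$ tetrahedra, the polytope can be built
in \emph{standard coordinates} in $\R^{7n}$ or in \emph{quadrilateral
coordinates} in $\R^{3n}$.  The early bounds were $128^n$ \cite{hass99}
and $O(29.04^n)$ \cite{burton10-complexity} in the first system, and
$4^n$ in the second.  The best bounds that we know of are those of Burton
\cite[Theorems 5.4, 6.3 and 6.4]{burton11}:
\begin{itemize}
    \item $O(3.303^n)$ admissible vertices in quadrilateral coordinates;
    \item $O(14.556^n)$ in standard coordinates;
    \item $O(4.852^n)$ in standard coordinates, if the triangulation has
    only one vertex.
\end{itemize}

Our purpose is to prove these three results more simply.  In
quadrilateral coordinates we show that there are at most $2 \cdot 3^n$
admissible vertices (Theorem~\ref{t-quad}).  In standard coordinates, a
count of a few lines gives $64 \cdot 14^{n-1}$ (Theorem~\ref{t-14}).
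A slightly longer argument gives $3^{n+v}(10/9)^{3n}$ for a triangulation
with $v$ vertices (Theorem~\ref{t-std}).  This is $O(4.116^n)$ when
$v=1$, and $O(12.346^n)$ in general (Corollary~\ref{c-std}).

Burton's proof covers the admissible region by maximal admissible faces.
It counts these faces in each dimension using a dimension theorem of
Tillmann \cite{tillmann08}, applies McMullen's upper bound theorem
\cite{mcmullen70} to each face, and estimates the resulting sums.  For
standard coordinates it adds a bijection between maximal admissible faces
in the two systems, and a monotonicity result for McMullen's bound.

Our proofs of the first two bounds use none of these steps.  For the
first, we find a single linear function for which every admissible vertex
is the highest or lowest vertex of one of $3^n$ obvious faces.  For the
second, we count patterns of zero coordinates one tetrahedron at a time.
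For the third we keep one idea from \cite[Lemma~5.2]{burton11}, that a
three-way choice of quadrilateral type costs one dimension.  This becomes
a one-paragraph induction when expressed in terms of edge weights, a
coordinate system studied in \cite[Chapter~5]{burton03}.  In place of
McMullen's theorem we adapt Seidel's short proof of its asymptotic form
\cite{seidel95}.  Both arguments are given in full.  The other closely
related work is a bound of Adiprasito et~al.\ \cite{adiprasito19} on
colourful simplicial depth, which we compare with Theorem~\ref{t-quad} at
the end of the paper.

Section~\ref{s-prelim} fixes notation and proves the one fact about
polytopes that we need.  Sections~\ref{s-quad} and~\ref{s-std}, which are
independent of each other, treat quadrilateral and standard coordinates.
Section~\ref{s-discussion} comments on the scope of the proofs.

\section{Preliminaries} \label{s-prelim}

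Our definitions agree with those of \cite{burton11}.  Topological
background can be found in \cite{hass99}.

\begin{assumptions}
    Throughout, $\tri$ is a closed connected 3-manifold triangulation,
    obtained by gluing the faces of tetrahedra
    $\Delta_1,\ldots,\Delta_n$ in pairs, and $v$ is its number of
    vertices after gluing.  Two faces of one tetrahedron may be glued to
    each other, and the manifold need not be orientable.
\end{assumptions}

\subsection{Triangulations and normal surfaces}

A tetrahedron with corners $a,b,c,d$ carries seven \emph{standard
coordinates}.  The four coordinates $t_a,t_b,t_c,t_d$ count normal
triangles cutting off a corner, and the three coordinates
$q_{ab|cd},q_{ac|bd},q_{ad|bc}$ count normal quadrilaterals separating
the corners into pairs.  In the face $abc$, the number of arcs cutting
off the corner $a$ is therefore $t_a+q_{ad|bc}$.  The \emph{standard
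matching equations} say that corresponding arc counts agree whenever two
faces are glued.  We write $W \subseteq \R^{7n}$ for their space of real
solutions.

Since $\tri$ is connected, we may order the tetrahedra and label their
corners $1,2,3,4$ so that, for each $i \geq 2$, the face $123$ of
$\Delta_i$ is glued to an earlier tetrahedron.  We fix such a labelling.
In $\Delta_i$, let $t_{i,a}$ be the triangle coordinate at corner $a$,
and for $j=1,2,3$ let $q_{i,j}$ be the coordinate of the quadrilateral
that separates corners $j$ and $4$ from the other two.  For $i \geq 2$
and $j=1,2,3$ we then have a matching equation
\begin{equation} \label{e-tree}
    t_{i,j}+q_{i,j} =
    \text{a sum of two coordinates of an earlier tetrahedron}.
\end{equation}

\emph{Quadrilateral coordinates}, due to Tollefson \cite{tollefson98},
consist of the $3n$ coordinates $q_{i,j}$ alone.  Each edge of $\tri$ has
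a \emph{quadrilateral matching equation}
$\sum \pm(q_{ac|bd}-q_{ad|bc})=0$, summed over the tetrahedron edges $ab$
that form this edge.  Whatever the signs, these equations are satisfied
by the \emph{tetrahedral solutions} $\tet{1},\ldots,\tet{n}$ of Kang and
Rubinstein \cite{kang04}, where $\tet{i}$ has
$q_{i,1}=q_{i,2}=q_{i,3}=1$ and no other non-zero coordinates.  This is
all that we use about them.

In either system, the \emph{projective solution space} is the polytope of
non-negative solutions to the matching equations whose coordinates sum
to~$1$.  We denote it by $\sproj \subseteq \R^{7n}$ or
$\qproj \subseteq \R^{3n}$.  A \emph{selection} is a word
$w \in \{1,2,3\}^n$, and a vector \emph{obeys} $w$ if it has $q_{i,j}=0$
whenever $j \neq w_i$.  A point of $\sproj$ or $\qproj$ is
\emph{admissible} if it obeys some selection, that is, if it uses at most
one quadrilateral type in each tetrahedron.  The admissible vertices of
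$\sproj$ and $\qproj$ form the \emph{standard} and \emph{quadrilateral
solution sets}.

\subsection{Polytopes}

The \emph{zero set} of a vector $\x$ is $Z(\x)=\{k \mid x_k=0\}$.  The
following standard fact applies to both $\sproj$ and $\qproj$.

\begin{lemma} \label{l-vertex}
    Let $A \subseteq \R^m$ be an affine subspace, and let $\x$ be a
    vertex of $P=\{\y \in A \mid \y \geq \mathbf{0}\}$.  Then:
    \begin{enumerate}[(i)]
        \item $\x$ is the only point $\y \in A$ with $y_k=0$ for all
        $k \in Z(\x)$;
        \item for every linear function $f \colon \R^m \to \R$ there are
        real numbers $\lambda_k$ such that
        \[ f(\y)-f(\x)=\sum_{k \in Z(\x)} \lambda_k y_k
           \qquad \text{for all } \y \in A. \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $\y$ were a second point as in (i), then both of
    $\x \pm \delta(\y-\x)$ would lie in $P$ for small $\delta>0$, and
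    $\x$ would not be a vertex.  By (i), the coordinates indexed by
    $Z(\x)$ have no common zero on the vector space $A-\x$ except the
    origin, so they span its dual.  Expressing $f$ in terms of them and
    evaluating at $\y-\x$ gives (ii).
\end{proof}

\section{The quadrilateral solution set} \label{s-quad}

The zero set of an admissible vertex has four possible forms in each
tetrahedron, which gives the old bound of $4^n$.  We remove the fourth
form, ``no quadrilaterals'', by assigning a suitable type to each such
tetrahedron.

\begin{theorem} \label{t-quad}
    The quadrilateral solution set has at most $2 \cdot 3^n$ elements.
\end{theorem}

\begin{proof}
    Let $X$ be this set, and let $T$ be the span of the tetrahedral
    solutions.  Any two admissible points have a common zero coordinate
    in every tetrahedron, so if their difference lies in $T$ then they
    are equal.  Thus the finite set $X$ embeds in $\R^{3n}/T$.  A generic
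    linear function on this quotient gives a linear function
    $f \colon \R^{3n} \to \R$ that vanishes on $T$ and is injective
    on~$X$.

    Let $\x \in X$ have $f(\x) \leq 0$.  By Lemma~\ref{l-vertex} we can
    write
    \[ f(\y)-f(\x)=\sum_{i,j} \lambda_{i,j}\,q_{i,j}(\y)
       \qquad \text{for all } \y \in \qproj, \]
    where $\lambda_{i,j}=0$ whenever $q_{i,j}(\x)>0$.  At the point
    $\y=\tet{i}/3 \in \qproj$ this reads
    \[ \lambda_{i,1}+\lambda_{i,2}+\lambda_{i,3}=-3f(\x) \geq 0. \]
    If $\x$ uses a quadrilateral type in $\Delta_i$, let $w_i$ be that
    type, so that $\lambda_{i,w_i}=0$.  Otherwise, use the inequality to
    choose $w_i$ with $\lambda_{i,w_i} \geq 0$.  Then $\x$ obeys $w$, and
    every $\y \in X$ that obeys $w$ has
    \[ f(\y)-f(\x)=\sum_i \lambda_{i,w_i}\,q_{i,w_i}(\y) \geq 0. \]
    Hence $w$ determines $\x$: it is the unique minimiser of $f$ among
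    the members of $X$ that obey~$w$.  So at most $3^n$ members of $X$
    have $f \leq 0$.  Replacing $f$ by $-f$, at most $3^n$ have
    $f \geq 0$.
\end{proof}

\section{The standard solution set} \label{s-std}

We begin with the general bound, for which equation~(\ref{e-tree}) is
already enough.

\begin{theorem} \label{t-14}
    The standard solution set has at most $64 \cdot 14^{n-1}$ elements.
\end{theorem}

\begin{proof}
    By Lemma~\ref{l-vertex} it suffices to count the zero sets of
    admissible points.  In $\Delta_1$ there are at most
    $4 \cdot 2^4=64$ possibilities.  Now let $i \geq 2$, and suppose that
    the zero set is known in all earlier tetrahedra.  Since coordinates
    are non-negative, (\ref{e-tree}) tells us which of the three sums
    $t_{i,j}+q_{i,j}$ vanish.  There are two cases:
    \begin{itemize}
        \item If $\Delta_i$ has no quadrilaterals, it remains only to
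        decide whether $t_{i,4}$ vanishes.
        \item If $\Delta_i$ has quadrilaterals of type
        $j \in \{1,2,3\}$, it remains only to decide whether $t_{i,j}$
        vanishes and whether $t_{i,4}$ vanishes.
    \end{itemize}
    This leaves at most $2+3 \cdot 4=14$ possibilities in $\Delta_i$.
\end{proof}

For the one-vertex bound we must take dimension into account.  We first
count vertices that obey a single selection.  The use of the two
functions $\pm f$ to halve the number of recorded coordinates is taken
from Seidel \cite{seidel95}.

\begin{lemma} \label{l-half}
    Let $X$ be a set of vertices of $\sproj$ that all obey the same
    selection $w$, and suppose that the linear span $U$ of $X$ has
    dimension $r$.  Then $|X| \leq 3^r(10/9)^{3n}$.
\end{lemma}

\begin{proof}
    Call the following $3n+2$ coordinates \emph{key}: the five
    coordinates of $\Delta_1$ that $w$ permits, and
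    $q_{i,w_i}$, $t_{i,w_i}$, $t_{i,4}$ for each $i \geq 2$.  On $U$,
    each remaining coordinate is either zero or, by (\ref{e-tree}), a sum
    of two coordinates of an earlier tetrahedron.  By induction, every
    coordinate is equal on $U$ to a non-negative combination of key
    coordinates.  If the coordinate vanishes at some $\x \in X$, then so
    does each key coordinate that occurs in this combination.

    Fix a linear function $f$ that is injective on $X$, and let
    $\x \in X$.  Substituting these combinations into
    Lemma~\ref{l-vertex} gives
    \[ f(\y)-f(\x)=\sum_{k \in B} \lambda_k y_k
       \qquad \text{for all } \y \in X, \]
    where $B$ indexes a set of key coordinates that vanish at $\x$.  By
    passing to a basis we may assume that these coordinates are linearly
    independent on $U$.  They all vanish at the non-zero vector
    $\x \in U$, so $|B| \leq r-1$.

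    For one of the two signs $s=\pm1$, the set
    $J=\{k \in B \mid s\lambda_k<0\}$ has at most $(r-1)/2$ elements.
    The pair $(s,J)$ determines $\x$, since $\x$ is the unique minimiser
    of $sf$ among those $\y \in X$ with $y_k=0$ for all $k \in J$.
    Therefore
    \[ |X| \leq 2\sum_{0 \leq j \leq (r-1)/2}\binom{3n+2}{j}
       \leq 2\sum_{j=0}^{3n+2}\binom{3n+2}{j}3^{r-1-2j}
       = 2 \cdot 3^{r-1}\left(\frac{10}{9}\right)^{3n+2}, \]
    and the lemma follows because $2\,(10/9)^2<3$.
\end{proof}

To pass from one selection to all of them, we measure dimension using the
number of times that a surface meets each edge of $\tri$.  The properties
that we need are well known.

\begin{lemma} \label{l-edge}
    There is a linear map $\varepsilon \colon W \to \R^{n+v}$ such that:
    \begin{enumerate}[(i)]
        \item each difference $q_{i,j}(\y)-q_{i,k}(\y)$ is a linear
        function of $\varepsilon(\y)$;
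        \item for each selection $w$, the map $\varepsilon$ is injective
        on the subspace of vectors in $W$ that obey~$w$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Define the \emph{weight} of the edge $ab$ of a tetrahedron $abcd$ to
    be
    \[ \varepsilon_{ab}=t_a+t_b+q_{ac|bd}+q_{ad|bc}. \]
    In either face containing $ab$, this is the sum of the arc counts at
    $a$ and $b$.  On $W$, edges that are glued together therefore have
    equal weights.  The triangulation has $v$ vertices, $2n$ faces, $n$
    tetrahedra and Euler characteristic zero, so it has $n+v$ edges.
    Let $\varepsilon$ list their weights.

    Claim (i) follows from the identity
    \[ 2(q_{ab|cd}-q_{ac|bd})=
       \varepsilon_{ac}+\varepsilon_{bd}
       -\varepsilon_{ab}-\varepsilon_{cd}. \]
    For (ii), suppose that $\y \in W$ obeys $w$ and
    $\varepsilon(\y)=\mathbf{0}$.  In each tetrahedron the three
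    quadrilateral coordinates are equal by (i), and hence all zero.  Then
    $t_a+t_b=0$ for every two distinct corners $a,b$, which forces
    $\y=\mathbf{0}$.
\end{proof}

\begin{theorem} \label{t-std}
    The standard solution set has at most $3^{n+v}(10/9)^{3n}$ elements.
\end{theorem}

\begin{proof}
    For any set $X$ of admissible vertices of $\sproj$, let
    $r(X) \leq n+v$ be the dimension of the linear span of
    $\varepsilon(X)$.  We show by induction on $r(X)$ that
    $|X| \leq 3^{r(X)}(10/9)^{3n}$.

    If all members of $X$ obey a common selection, then $r(X)$ is the
    dimension of the span of $X$ by Lemma~\ref{l-edge}(ii), and
    Lemma~\ref{l-half} applies.

    Otherwise the members of $X$ between them use at least two
    quadrilateral types in some tetrahedron $\Delta_i$.  Consider the
    three functions
    \[ q_{i,1}-q_{i,2}, \qquad q_{i,2}-q_{i,3}, \qquad q_{i,3}-q_{i,1}. \]
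    By admissibility, every member of $X$ is a zero of at least one of
    them.  None of them vanishes on all of $X$, since each involves a
    type that is used.  By Lemma~\ref{l-edge}(i) they are linear
    functions of the edge weights, so their zeros cover $X$ by three
    subsets $X'$ with $r(X') \leq r(X)-1$.  In particular this case
    cannot occur when $r(X)=0$.  Adding the inductive bounds for the
    three subsets completes the proof.
\end{proof}

\begin{corollary} \label{c-std}
    If $\tri$ has one vertex, then the standard solution set has at most
    $3\,(1000/243)^n \in O(4.116^n)$ elements.  For arbitrary $\tri$ it
    has at most $27\,(1000/81)^n \in O(12.346^n)$ elements.
\end{corollary}

\begin{proof}
    For the first claim, put $v=1$ in Theorem~\ref{t-std}.  For the
    second, each tetrahedron after $\Delta_1$ shares a face with an
    earlier one and so adds at most one vertex, giving $v \leq n+3$.
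\end{proof}

\section{Discussion} \label{s-discussion}

The proofs use very little topology.  Theorem~\ref{t-quad} holds for any
homogeneous linear system in $\R^{3n}$ that the tetrahedral solutions
satisfy.  Theorem~\ref{t-14} uses only the gluings along a spanning tree,
and it bounds the number of zero sets of all admissible points, vertices
or not.  On the other hand, we do not recover the structural results of
\cite{burton11}, such as the bijection between maximal admissible faces,
which are of interest beyond the three bounds.

Theorem~\ref{t-quad} is close in spirit to colourful convexity.  The
three columns of the matching matrix that belong to one tetrahedron sum
to zero, and can be regarded as a colour class centred at the origin.
Choosing a member of non-negative sign from each class, as we do, is also
a step in B\'ar\'any's proof of the colourful Carath\'eodory theorem
\cite{barany82}.  Adiprasito et~al.\ \cite[Theorem~1.2]{adiprasito19}
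show that $k$ centred classes of three points in $\R^{k-1}$, in suitably
general position, span at most $1+2^k$ colourful simplices containing the
origin, and they use this to settle a conjecture from \cite{burton03}.
Since $\sum_k \binom{n}{k}(1+2^k)=2^n+3^n$, their theorem points to
another route to the base $3$, by fixing the set of tetrahedra that
contain quadrilaterals and reducing to general position.  That route
would rest on their proof, which tracks the homology of a simplicial
complex through a sequence of flips.  Ours needs only
Lemma~\ref{l-vertex}.

A wide gap remains in standard coordinates.  The known families of closed
triangulations reach $\Theta(17^{n/4}) \simeq \Theta(2.03^n)$ admissible
vertices \cite{burton10-complexity}, and $2^n$ in the one-vertex case
\cite{burton13}.  Our count of key coordinates draws on only $n-1$ of the
$2n$ face gluings, and the remaining gluings are a natural place to look
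for further savings.

\end{document}
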